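# CRITICAL THICKNESS AND SATURATION FIELD OF THIN MAGNETIC FILMS: EXACT RESULTS FOR THE MAGNETISATION REVERSAL

Claude

*Autonomous unpublished manuscript*

*Abstract*— The reversal of a film with perpendicular anisotropy is analysed in a model of single domain cells coupled by exchange and dipolar forces. The switching fields of the cells may have any bounded distribution. For large samples at zero temperature, the field needed for complete reversal is obtained in closed form. It follows that the hysteresis loop is rectangular up to a sharp critical thickness, which is given explicitly. For point dipoles without disorder this thickness corresponds to a ratio $0.2994\ldots$ of dipolar to exchange coupling. Above a second exact ratio, $1/\zeta(3)$, the domains formed at the onset of reversal have bounded size. The last surviving domains, and the activation energy for their removal at low temperature, are also determined. All results are proved.

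## I. Introduction

A perpendicularly magnetised film may reverse through the expansion of a few domains or through the creation of many [1]. $Co_{28}Pt_{72}$ films pass from the first behaviour to the second as their thickness is raised from 100Å to 300Å, and their rectangular hysteresis loops acquire a tail [2]. Nowak [3] reproduced both effects by Monte Carlo simulation and traced them to the growing weight of the dipolar energy. This leaves open whether the change is sharp and where it occurs.

Related models have since been simulated extensively [4]–[6]. Jagla [7] located numerically, in a continuum model, the line up to which the first nucleation event reverses the whole film. Choe and Shin [8] derived boundaries between wall motion, dendritic growth and nucleation from equilibrium conditions for these processes. Without dipolar forces, hysteresis has been related to bootstrap percolation [9]. With them, to my knowledge, no threshold has been proved for the dynamics. The difficulty is that a reversed cell encourages its neighbours but inhibits all other cells, so the final state depends on the order of the flips.

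The aim of this paper is to locate the crossover exactly. The main result is a necessary and sufficient condition for complete reversal. It holds for any positive summable dipolar kernel with square symmetry, including kernels corrected for the shape of the cells. The percolation step adapts arguments of van Enter [10] and of Aizenman and Lebowitz [11].

## II. The Cell Model

The film consists of $N\times N$ cells with base $L^2$, height $h$ and magnetisation $M_s\sigma_x$, where $\sigma_x=\pm1$. Its energy is

$$E=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y+\frac g2\sum_{x\ne y}V(x-y)\sigma_x\sigma_y+H\sum_x\sigma_x ,\tag{1}$$

with $J,g>0$. The kernel $V$ is strictly positive on $\mathbb Z^2\setminus\{0\}$, summable, and invariant under the symmetries of the square. Put $V(0)=0$ and

$$V_1=V(1,0),\qquad V_2=V(1,1),\qquad S=\sum_zV(z).$$

For *point dipoles*, $V(z)=|z|^{-3}$ and $S=9.0336\ldots$

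The boundary conditions are periodic. Only separations with $|z|_\infty<N/2$ are kept. The omitted part of $gS$ is denoted by $\kappa_N$; it is positive and tends to zero.

The local field on cell $x$ is

$$f_x=J\sum_{y:\,|y-x|=1}\sigma_y-g\sum_yV(x-y)\sigma_y-H .$$

Each cell has a switching field $b_x$. The $b_x$ are independent and identically distributed, and their support has minimum $b_->0$ and maximum $b_+<\infty$. With $u=\sigma_xf_x$, the barrier against rotation of a cell is

$$\delta(u,b)=\max_\theta\Big[u(1-\cos\theta)+\frac b2\sin^2\theta\Big].\tag{2}$$

It is nondecreasing in both arguments, vanishes exactly for $u\le-b$, and equals $(b+u)^2/2b$ for $|u|\le b$.

Each cell carries an independent Poisson clock of rate one. When its clock rings, the cell flips with probability $e^{-\delta/T}$. At $T=0$ it flips exactly when it is *unstable*, meaning $\sigma_xf_x\le-b_x$.

This is the model of [3], apart from the boundary conditions and the form of the disorder, which is here bounded and placed in the anisotropy. The coefficients given in [3] correspond to

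$$J=\tfrac12LhS_w,\qquad g=\tfrac12\mu_0M_s^2Lh^2,\qquad b=2L^2hK_u,\tag{3}$$

where $S_w$ is the wall energy density and $K_u$ the anisotropy constant. Thus $g/J$ is proportional to $h$.

Initially all $\sigma_x=+1$. The field follows any fixed nondecreasing ramp $H(t)$ and is held at the value $H$ from a time $t_0$ on. A quench is the case $t_0=0$. At $T=0$ every flip after $t_0$ lowers $E$ by at least $2b_-$, so a stable *final state* is reached.

The anisotropy is assumed to satisfy

$$b_->\min\{gS/2,\;gS-2J\}-2\min\{J,\;gV_1\}.\tag{4}$$

This holds automatically for sufficiently thin films, and it does not forbid cells to flip back. Two of the theorems use the stronger condition $b_->gS$, which says that the anisotropy field exceeds the demagnetising field.

Finally, define

$$\varphi=\max\{0,\;J-gV_1,\;2J-g(2V_1+V_2)\},\tag{5}$$

$$H_n=b_-+4J-gS,\qquad H_s=b_+-4J+gS+2\varphi .\tag{6}$$

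The three entries in (5) belong to three unreversed islands: a single cell, a pair of neighbours, and a $2\times2$ block. An island whose entry equals $\varphi$ is called *optimal*. The block is optimal for $J\ge g(V_1+V_2)$.

## III. Results

Below, "with high probability" means with probability tending to one as $N\to\infty$, all other parameters being fixed. A *nucleus* is a cell that flips while none of its four neighbours is reversed. A *domain* is a connected component of the reversed cells.

The first result describes the domain structure at the onset of reversal.

**Theorem 1.** *Consider point dipoles with $b_->gS$ at $T=0$. Let $\varepsilon=H-H_n>0$ and let $N$ be large.*

*(a) The number of nuclei per cell is at most $\frac4\pi(\varepsilon/2g)^{2/3}$.*

*(b) Let $J<g\zeta(3)$, and let $\ell$ be the least integer with $J<g\sum_{k=1}^\ell k^{-3}$. For small $\varepsilon$ every domain is a straight row of at most $\ell$ cells containing one nucleus. The reversed fraction is therefore $O(\varepsilon^{2/3})$. If $b_+=b_-$, it is of exact order $\varepsilon^{2/3}$ in the final state.*

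*(c) Let $J\ge g\zeta(3)$. For every $\varepsilon>0$ and every $k$, with high probability a fraction of the cells bounded away from zero ends up in domains of at least $k$ cells.*

The domains at onset are thus bounded exactly when $g/J>1/\zeta(3)=0.8319\ldots$ In that range the reversal starts by nucleation and the magnetisation has no jump at $H_n$.

The main result concerns the hysteresis loop.

**Theorem 2.** *Assume (4) and $T=0$.*

*(a) If $H\le H_n$, no cell flips.*

*(b) If $H>H_n$ and $H\ge H_s$, the final state is completely reversed with high probability.*

*(c) If $H<H_s$, there is $c>0$ such that with high probability a fraction at least $c$ of the cells is unreversed in the final state.*

The loop is called rectangular if every field above $H_n$ reverses the film completely. By Theorem 2 this happens exactly when $H_s\le H_n$, which is equivalent to

$$\boxed{\,b_+-b_-+2g\,(S-2V_1-V_2)\le4J\,}\tag{7}$$

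Indeed, (7) is the inequality $H_s\le H_n$ with the third entry of (5) in place of $\varphi$, so it is necessary. Since $S\ge4V_1+4V_2$, it also implies $J\ge g(V_1+V_2)$. The third entry then equals $\varphi$, so (7) is sufficient.

For point dipoles, (3) turns (7) into $h\le h_c$, where

$$h_c=\frac{2}{S-2-2^{-3/2}}\;\frac{S_w-L\,\Delta K_u}{\mu_0M_s^2}\approx0.2994\,\frac{S_w-L\,\Delta K_u}{\mu_0M_s^2}\tag{8}$$

and $\Delta K_u$ is the full width of the anisotropy distribution. For $h\le h_c$, under the assumptions of Theorem 1, each nucleus accounts on average for at least $\frac\pi4(2g/\varepsilon)^{2/3}$ reversed cells. Just above $H_n$ the reversal is therefore dominated by growth.

The values $S_w=0.004\,\mathrm{J/m^2}$ and $M_s=180\,\mathrm{kA/m}$ of [3] give $h_c\approx294$Å without disorder, and (4) holds there. This lies between the two thicknesses for which [3] shows a rectangular and a sheared loop. The comparison is only indicative, because that simulation used Gaussian disorder, finite temperature and a corrected kernel.

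The threshold is not the point at which incompletely reversed stable states first exist. For point dipoles without disorder at $H=H_n$, an infinite unreversed stripe of width two is already stable for $g/J\gtrsim0.217$. Theorem 2 shows that such states are not reached.

The next result describes the end of the tail.

**Theorem 3.** *Consider point dipoles with (4) at $T=0$. Let $H>H_n$ and let $\gamma=H_s-H>0$ be sufficiently small. With high probability the unreversed cells of the final state form isolated optimal islands, and their fraction is at most $\frac{16}\pi(\gamma/2g)^{2/3}$.*

Slightly above $h_c$ the loop therefore consists of an almost complete jump, followed by a tail in which $2\times2$ blocks are removed.

The last result concerns the dynamics at finite temperature. Put

$$E_*=\frac{\max\{H_s-H,0\}^2}{2b_+},\qquad E_b=\frac{2(b_--gS)^2}{b_-}.$$

**Theorem 4.** *Let $b_->gS$, and quench the field to $H>\max\{H_n,b_-\}$. For $0<\tau<E_b$, let $\rho$ be the expected unreversed fraction at time $e^{\tau/T}$. As $T\to0$ and $N\to\infty$, in any manner, $\rho\to0$ if $\tau>E_*$, and $\liminf\rho>0$ if $\tau<E_*$.*

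Whenever $E_*<E_b$, the activation energy for completing the reversal is thus exactly $E_*$. At fields just above $H_n$ it is zero for $h\le h_c$ and rises as $(h-h_c)^2$ beyond.

## IV. Derivation of the Results

### A. Local fields

Let $A$ be the set of reversed cells and $B$ its complement. For a set $X$, let $n_X(x)$ be the number of neighbours of $x$ in $X$, and let $U_X(x)=\sum_{y\in X}V(x-y)$. Define

$$w_A(x)=H-H_n+2Jn_A(x)-2gU_A(x),\qquad \varphi_B(x)=Jn_B(x)-gU_B(x).$$

Expanding $f_x$ about the two saturated states gives

$$f_x=-b_--w_A(x)+\kappa_N,\tag{9}$$

$$f_x=-b_++H_s-H+2\big(\varphi_B(x)-\varphi\big)-\kappa_N.\tag{10}$$

An unreversed cell is unstable if $f_x\le-b_x$, and a reversed cell is unstable if $f_x\ge b_x$.

**Lemma 1.** *(a) If (4) holds and $H\ge\max\{b_-,H_n\}$, a reversed cell with at least two reversed neighbours is stable.*

*(b) If $b_->gS$ and $H\ge H_n$, every reversed cell has a barrier of at least $E_b>0$.*

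*Proof.* (a) Here $\varphi_B(x)\le2\max\{0,J-gV_1\}$, so (10) gives $f_x\le gS-4\min\{J,gV_1\}-H$. Since $H\ge b_-+\max\{0,4J-gS\}$, condition (4) yields $f_x<b_-$.

(b) We have $f_x\le4J+gS-H_n=2gS-b_-$. The barrier is therefore at least $\delta(b_--2gS,b_-)=E_b$. ∎

Call $x\in B$ *exposed* if $n_B(x)\le1$, or if $n_B(x)=2$ and some diagonal neighbour of $x$ lies in $B$. By (5) and (10), an exposed cell satisfies

$$\varphi_B(x)\le\varphi,\qquad f_x\le-b_++H_s-H.\tag{11}$$

**Lemma 2.** *If $x\in B$ has both a horizontal and a vertical neighbour outside $B$, then $x$ or one of its neighbours is exposed.*

*Proof.* Suppose $x$ is not exposed. By symmetry we may assume that its neighbours in $B$ are $x+e_1$ and $x+e_2$. None of its diagonal neighbours lies in $B$. The horizontal neighbours of $y=x+e_2$ are diagonal neighbours of $x$, so $n_B(y)\le2$. Moreover $x+e_1\in B$ is a diagonal neighbour of $y$. Hence $y$ is exposed. ∎

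### B. Patterns produced by the dynamics

A finite set $D\subset\mathbb Z^2$ is called *admissible with margin* $\eta>0$ if it can be ordered as $x_1,\dots,x_m$ so that $w_{\{x_1,\dots,x_{k-1}\}}(x_k)\ge\eta$ for every $k$.

Given $\eta$, choose $R\ge1$ with $2g\sum_{|z|_\infty>R}V(z)<\eta/3$. The *zone* of $D$ consists of the cells within $|\cdot|_\infty$-distance $R$ of $D$. Let $G(D)$ be the event that both of the following hold:

- $b_x<b_-+\eta/3$ for all $x\in D$.
- Up to time $t_0+1$, the only clocks that ring in the zone are those of $x_1,\dots,x_m$. They ring once each, in this order, after $t_0$.

This event has a probability $p(D)>0$ independent of $N$. Events with disjoint zones are independent.

**Lemma 3.** *For large $N$ and any $T\ge0$, on $G(D)$ the reversed cells of the zone at time $t_0+1$ are exactly those of $D$.*

*Proof.* Take $N$ so large that the zone fits into the sample and $\kappa_N<\eta/3$. By induction, when the clock of $x_k$ rings, the reversed cells of the zone are $x_1,\dots,x_{k-1}$. Cells outside the zone lower $w_A(x_k)$ by less than $\eta/3$. Then (9) gives $f_{x_k}+b_{x_k}<0$, so $x_k$ flips. ∎

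For $\ell\ge2$ let $\Gamma_\ell=([0,\ell)\times[0,2))\cup([0,2)\times[0,\ell))$, intervals being intervals of integers. This is an L-shape of width two, and $\Gamma_2$ is the $2\times2$ block.

**Lemma 4.** *Let $\varepsilon=H-H_n>0$ and $H\ge b_-$.*

*(a) If $H>b_-$, all $\Gamma_\ell$ are admissible with the common margin $\min\{\varepsilon/2,H-b_-\}$.*

*(b) Let $Q$ be an optimal island. For every $r$ there is a rectangle, containing all cells within distance $r$ of $Q$, such that the rectangle with $Q$ removed is admissible.*

*Proof.* The first cell has $w=\varepsilon$. For a later cell, let $n$ and $U$ refer to the cells that precede it. The identity $\varepsilon+4J=H-b_-+gS$ gives three rules:

1. If $n=1$ and $U\le S/4$, then $w\ge\varepsilon/2$.
2. If $n=2$ and $U<S/2$, then $w>H-b_-$.
3. If $n=1$, $J\le g(V_1+V_2)$ and $U<S/2-V_1-V_2$, then $w>0$.

The quadrant $\{z_1\ge0,\ z_2<0\}$ has total weight $S/4$ under $V$. The half-plane $\{z_2<0\}\cup\{z_2=0,\ z_1<0\}$ has weight $S/2$, and its finite subsets have smaller weight. The same holds for their images under lattice symmetries.

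Add a row along a side of a rectangle, starting at a corner. The first new cell sees the earlier cells in a quadrant, so rule 1 applies. Each further cell has $n=2$ and sees them in a half-plane, so rule 2 applies. This builds every rectangle. Adding rows of length two, starting at the left, to $[0,\ell)\times[0,2)$ builds $\Gamma_\ell$. This proves (a).

Adding rows is equally allowed when the rectangle has an interior hole. For (b) it therefore suffices to build the ring of cells surrounding $Q$. Put the lower left corner of the ring at $(0,0)$. Begin with the bottom row from left to right, followed by the right column upwards. Rule 1 covers these steps.

If $Q$ is the block, continue with $(2,3),(1,3),(0,1),(0,2)$. Each of these has $n=1$. Their separations from the earlier cells are listed below, where $ij$ denotes a vector equivalent to $(i,j)$ by symmetry.

| cell | separations |
|---|---|
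| $(2,3)$ | 10, 11, 21, 30, 31, 31, 32 |
| $(1,3)$ | 10, 20, 21, 22, 30, 31, 31, 32 |
| $(0,1)$ | 10, 11, 21, 21, 22, 30, 31, 31, 32 |
| $(0,2)$ | 10, 11, 20, 21, 21, 22, 30, 31, 31, 32 |

A quadrant contains one vector of each axial or diagonal type and two of every other type. Hence $U\le S/4$ in all four cases. The last cell, $(0,3)$, has $n=2$ and sees the others in a half-plane.

If $Q$ is a single cell or a horizontal pair, then $J\le g(V_1+V_2)$. Continue with the top row from right to left, ending at $(0,2)$. Each of these cells sees the earlier ones in a half-plane, with one nearest neighbour and at least one diagonal neighbour of that half-plane missing. Rule 3 applies.

The last cell, $(0,1)$, has $n=2$. Its separations from the others have $z_1>0$, except for $(0,\pm1)$, and $(1,0)$ does not occur. Replacing the separation $(0,1)$ by $(1,0)$ leaves $U$ unchanged and gives a subset of a half-plane. Rule 2 applies. ∎

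### C. Bootstrap percolation

Let $H>\max\{H_n,b_-\}$, and use the margin of Lemma 4(a). Call a cell a *seed* if it belongs to a translate $D$ of $\Gamma_2$ or $\Gamma_\ell$ for which $G(D)$ occurs. The value of $\ell$ is fixed in the next proof.

The *modified bootstrap rule* occupies every cell that has both an occupied horizontal and an occupied vertical neighbour. Unlike in the classical setting [10], [11], the seeds are dependent, and each pattern excludes others from its zone. The thin shape $\Gamma_\ell$ is used to get around this.

**Lemma 5.** *Let $\Lambda$ be a square of side $M\le N$. Starting from the seeds in $\Lambda$, the rule fills $\Lambda$ with probability tending to one as $M\to\infty$, uniformly in $N$.*

*Proof.* Let $p=p(\Gamma_2)$ and $d=2R+2$. Blocks placed $d$ apart have disjoint zones. A segment of $k$ cells therefore contains no corner of a seeded block with probability at most $(1-p)^{\lfloor k/d\rfloor}$.

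The rule fills $[0,\ell)^2$ from $\Gamma_\ell$. It extends an occupied square $[0,k)^2$ to $[0,k+1)^2$ whenever both $[0,k)\times\{k\}$ and $\{k\}\times[0,k)$ contain a seed. Look for these seeds only in the middle thirds of the two segments.

Fix $\ell$ so large that, for all $k\ge\ell$, the zones involved are disjoint from the zone of $\Gamma_\ell$, and

$$2\sum_{k\ge\ell}(1-p)^{\lfloor k/4d\rfloor}\le\tfrac12 .$$

This is possible because $R$ does not depend on $\ell$. A given square of side $m=\lfloor\sqrt M\rfloor$ is then filled in this way with probability at least $p(\Gamma_\ell)/2$. The event depends only on cells within distance $R+2$ of that square. The number of such squares in $\Lambda$ with disjoint neighbourhoods tends to infinity, so with probability tending to one at least one of them is filled.

Finally, the probability that some horizontal or vertical segment of $m$ cells in $\Lambda$ has no seed is at most $2M^2(1-p)^{\lfloor m/d\rfloor}$, which tends to zero. If there is no such segment, the filled square grows row by row and column by column until it covers $\Lambda$. ∎

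### D. Proof of Theorem 2

(a) While $A$ is empty, (9) gives $f_x>-b_-$, so no cell is unstable.

(b) By (5) and (6),

$$H_s\ge b_++g(S-4V_1-2V_2)\ge b_++2gV_2,\tag{12}$$

so $H>b_-$. Every cell of $\Gamma_2$ or $\Gamma_\ell$ has at least two neighbours in that set. By Lemmas 3 and 1(a), all seeds are reversed in the final state.

By (11), exposed cells are unstable, so the final state has none. By Lemma 2, the final set $A$ is closed under the modified bootstrap rule. Lemma 5 with $M=N$ completes the proof.

(c) We may assume $H>H_n$. Suppose first that $H<b_-$, and let $E_0$ be the energy (1) without its field term. A forward flip at time $t$ changes $E_0$ by at most $2(H(t)-b_-)$. A backward flip changes it by at most $-2(H(t)+b_-)$.

Since the ramp is nondecreasing, a forward flip and the next backward flip of the same cell together lower $E_0$. The total change of $E_0$ is therefore at most $-2(b_--H)|A|$. On the other hand, (1) shows that it is at least $-2gS|B|$. Hence

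$$\frac{|B|}{N^2}\ge\frac{b_--H}{b_--H+gS}>0.$$

Now suppose that $H\ge b_-$. Put $\gamma=H_s-H$ and $\gamma'=\gamma/3$. Choose $r$ with $2g\sum_{|z|>r}V(z)<\gamma'$, and take $N$ so large that $\kappa_N<\gamma'$.

Let $D$ be the punctured rectangle of Lemma 4(b), with hole $Q$. Consider the event that $G(D)$ occurs and $b_x>b_+-\gamma'$ on $Q$. It has positive probability independent of $N$. On this event, at time $t_0+1$ the set $D$ is reversed and $Q$ is not. By Lemma 1(a), $D$ stays reversed.

Every $x\in Q$ has $\varphi_Q(x)=\varphi$. Whatever happens outside the rectangle, (10) gives

$$f_x>-b_++\gamma-2\gamma',\qquad b_x>b_+-\gamma'\tag{13}$$

as long as $Q$ is unreversed. Thus $f_x+b_x>0$, and no cell of $Q$ ever flips. The law of large numbers, applied to translates with disjoint zones, gives the claim. ∎

### E. Proof of Theorem 1

At $T=0$, reversed cells exist only once $H(t)>H_n$. By Lemma 1(b) they never flip back. Put $r=(2g/\varepsilon)^{1/3}$ and take $N>2r$.

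(a) By (9), a nucleation at $x$ requires $2gU_A(x)<\varepsilon$, so no reversed cell lies within distance $r$ of $x$. Discs of radius $r/2$ around the nuclei are therefore disjoint, which gives the bound.

(b) Take $\varepsilon$ so small that $r>2\ell$ and $\varepsilon<2g\sum_{k\le\ell}k^{-3}-2J$. Assume inductively that every domain is a row of at most $\ell$ cells containing one nucleus. Then no unreversed cell has two reversed neighbours.

A cell that would prolong a row of $\ell$ cells has $U_A\ge\sum_{k\le\ell}k^{-3}$. A cell beside a row of at least two cells has $U_A\ge1+2^{-3/2}>\zeta(3)$. In both cases $w_A<0$, so the cell is stable. This continues the induction, and the upper bound follows from (a).

Let $b_+=b_-$. Suppose that in the final state some cell $x$ has distance at least $\lambda r$ from all nuclei $y$, where $\lambda\ge1$. The nuclei are $r$-separated, so for an absolute constant $C$,

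$$2gU_A(x)\le2g\ell\sum_y\big(|x-y|/2\big)^{-3}\le\frac{2gC\ell}{\lambda r^3}=\frac{C\ell\varepsilon}{\lambda}.$$

For $\lambda=\max\{1,2C\ell\}$ and $\kappa_N<\varepsilon/2$, (9) makes $x$ unstable, a contradiction. Discs of radius $\lambda r$ around the nuclei therefore cover all cells. This gives the lower bound.

(c) A straight row of any length, ordered from one end, is admissible with margin $\varepsilon$. Apply Lemma 3 to translates with disjoint zones. ∎

### F. Proof of Theorem 3

Put $r=(2g/\gamma)^{1/3}$ and take $N>2r$. Let $\gamma$ be so small that $r>4$ and that no entry of (5) lies strictly between $\varphi-\gamma/2$ and $\varphi$. Then $H>b_-$ by (12). By (10), every cell $x\in B$ of the final state has $\varphi_B(x)>\varphi-\gamma/2$.

Let $x$ be exposed. Let $P$ consist of $x$, its neighbours in $B$ and, if $n_B(x)=2$, one diagonal neighbour in $B$. Then $\varphi_P(x)$ is one of the entries of (5), and

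$$\varphi_P(x)-gU_{B\setminus P}(x)>\varphi-\gamma/2 .$$

It follows that $\varphi_P(x)=\varphi$ and that no cell of $B\setminus P$ lies within distance $r$ of $x$.

Suppose $P$ has four cells. None of them can have $n_B\le1$, since the same conclusion applied to that cell would allow at most two cells of $B$ within distance $r$ of it. Each cell of $P$ thus has at least two neighbours in $P$, so $P$ is a $2\times2$ block. In every case $P$ is an isolated optimal island.

Remove all these islands from $B$. The remaining set has no exposed cell and contains no seed. By Lemmas 2 and 5 it is empty with high probability. Each island has at most four cells, and one cell can be chosen from each so that these are $r$-separated. Packing discs of radius $r/2$ gives the stated bound. ∎

### G. Proof of Theorem 4

By Lemma 1(b), the expected number of backward flips in any fixed finite set, up to time $e^{\tau/T}$, tends to zero. Also $H_s-H<b_++gS-b_-<b_+$, so (2) gives

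$$\delta(-b_++H_s-H,\;b_+)=E_* .$$

Let $\tau<E_*$. Repeat the construction leading to (13) with $\gamma'$ so small that $\delta(-b_++\gamma-2\gamma',\,b_+-\gamma')>\tau$. Given that event, the probability that any cell of $D\cup Q$ flips between the times $1$ and $e^{\tau/T}$ tends to zero. By translation invariance, $\liminf\rho>0$.

Let $\tau>E_*$. Fix a square $\Lambda$ of side $M$ containing the origin, and let $\Lambda'$ be $\Lambda$ together with its neighbouring cells. By (11), exposed cells flip at rate at least $e^{-E_*/T}$. The expected number of forward flips in $\Lambda'$ up to time $e^{\tau/T}$ is at most $|\Lambda'|+o(1)$. Hence the expected time during which $\Lambda'$ contains an exposed cell is at most

$$\big(|\Lambda'|+o(1)\big)\,e^{E_*/T}=o\big(e^{\tau/T}\big).$$

With probability tending to one, there is therefore a time in $[1,e^{\tau/T}]$ at which $\Lambda'$ contains no exposed cell, and no backward flip occurs in $\Lambda'$ before $e^{\tau/T}$. On the event of Lemma 5, Lemmas 2 and 3 show that $\Lambda$ is completely reversed from that time until $e^{\tau/T}$. Letting $M\to\infty$ gives $\rho\to0$. ∎

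## V. Conclusions

In the cell model with bounded disorder, the change of loop shape observed in [3] is a sharp transition. Its position (7) is set by the stability of a $2\times2$ island. It depends on the dipolar kernel only through $S$, $V_1$ and $V_2$, on the disorder only through its width, and not at all on the field ramp. The same islands determine the end of the tail and its activation energy.

The limit of a large sample has been taken at a fixed ramp. The criterion (7) also applies when the field is raised in fixed steps with full relaxation, provided the first step above $H_n$ falls below $H_s$ whenever $H_s>H_n$, because that step acts as a quench. The opposite order of limits has not been treated. The proofs rely on rare local events and give no useful estimate of the sample size required. Unbounded disorder, and the thickness at which the jump at $H_n$ disappears altogether, remain open.
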